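\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage{enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\vac}{{\bf 1}}
\newcommand{\eop}{\hspace*{\fill} $\Box$}

\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
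\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{center}
{\Large \bf Fields of moduli of \\[2mm]
holomorphic vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{10mm}
\noindent
We use orbifolds to study Galois conjugation of holomorphic vertex operator algebras. We construct a holomorphic vertex operator algebra which cannot be defined over any cyclotomic field. We also show that every real abelian number field is the field of moduli of a holomorphic vertex operator algebra.
\vspace*{10mm}

\section{Introduction}

The axioms of a vertex operator algebra make sense over any field of characteristic $0$, and the classical examples have very small fields of definition. Lattice vertex algebras are defined over $\Z$ \cite{B}. The moonshine module $V^{\natural}$ has a rational form \cite{FLM} and even integral forms invariant under the monster \cite{DG}, \cite{C}. Such forms are the starting point of the arithmetic study of vertex operator algebras, for example of their reductions modulo primes.

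We call a vertex operator algebra strongly rational if it is simple, rational, $C_2$-cofinite, self-contragredient and of CFT-type. We call it holomorphic if in addition it is its only irreducible module. The characters of a strongly rational vertex operator algebra have integral coefficients and its modular data lie in a cyclotomic field \cite{CG}. The orbifold construction seems to introduce nothing but roots of unity. This leads to the following question.

{\em Is every strongly rational, or at least every holomorphic, vertex operator algebra defined over a cyclotomic field?}

For fusion categories the corresponding question was raised by Etingof, Nikshych and Ostrik \cite{ENO} and answered negatively by Morrison and Snyder \cite{MS}. For modular categories a positive answer is conjectured in \cite{DHW}. For vertex operator algebras we know of neither a formal conjecture nor an earlier counterexample. The closest work is that of Johnson-Freyd \cite{JF}, who determined how the anomaly of a finite group acting on a holomorphic vertex operator algebra changes under Galois conjugation. This gives obstructions to invariant rational forms. However, it involves only the action of the Galois group on roots of unity and therefore cannot exclude cyclotomic forms.

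The field of moduli of a vertex operator algebra $V$ is the fixed field of those automorphisms of $\C$ which preserve the isomorphism class of $V$. It is contained in every field over which $V$ is defined. We show that the answer to the question is negative (Theorem \ref{thm.janko}):

{\em There is a holomorphic vertex operator algebra whose field of moduli is a quartic number field which is not normal over $\Q$. In particular there is no basis of this algebra in which all structure constants lie in the maximal abelian extension of $\Q$.}

The field is generated by a root of $x^4-31x^2+209$. For abelian fields we prove (Theorem \ref{thm.abelian}):

{\em Every real abelian number field is the field of moduli of a holomorphic vertex operator algebra.}

A unitary vertex operator algebra has an antilinear automorphism, so no other abelian number field can be the field of moduli of a unitary one.

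Both results follow from one construction. To a representation $\rho : G \to \SO_N(\C)$ of a finite simple group, subject to mild conditions, we attach a holomorphic vertex operator algebra $Y$. An automorphism of $\C$ preserves $Y$ if and only if it preserves $\rho$ up to conjugation in $\SO_N(\C)$ and automorphisms of $G$ (Theorem \ref{thm.main}).

The argument is as follows. The group $G$ acts through $\rho$ on the vertex operator algebra $U$ of the unimodular lattice $D_{N/2}^+$. This algebra has no outer automorphisms. Hence the pair $(U,G)$ remembers the class of $\rho$ under $\SO_N(\C)$ and not just under $\Or_N(\C)$. The difference is measured by a Pfaffian, and for Janko's group $J_1$ this Pfaffian need not be cyclotomic. It remains to convert an invariant of a pair into an invariant of a single holomorphic vertex operator algebra. Here we use the idea of van Ekeren, M\"oller and Scheithauer \cite{EMS}. An orbifold replaces a holomorphic vertex operator algebra $V$ by another holomorphic extension of $V^G$, the conformal weights of the twisted modules control the new states, and the process can be reversed. We tensor copies of $U$ with copies of a cyclic orbifold of a tensor power of $V^{\natural}$, which are permuted by $G$. This makes the twisted modules heavy and leaves a mark in weight $2$, from which we can recover the pair.

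Several ingredients are due to others. Orbifolds with heavy twisted modules are used in \cite{GK} and \cite{KRR} to remove states of small weight, and permutation actions are used in \cite{EG} to control anomalies. The description of the determinant of an invariant form by skew elements of the group algebra is due to Nebe \cite{N}. The values for $J_1$, which give non-normal fields, were found by Nebe and Parker \cite{NP}. Since our groups are not solvable we rely on Riesen's recent proof \cite{R} that fixed-point subalgebras under arbitrary finite groups are $C_2$-cofinite. We make no attempt to keep the central charge of $Y$ small, and we do not decide whether $Y$ is defined over its field of moduli.

In section $2$ we define Galois conjugates and fields of moduli. In section $3$ we recall the necessary orbifold theory and describe its behaviour under conjugation. The lattice $D_n^+$ is treated in section $4$, and section $5$ contains the construction of $Y$. In the last section we specialise to the groups $\PSL_2(\F_p)$ and $J_1$.

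\section{Galois conjugation}

In this section we introduce the field of moduli and describe some vectors of weight $2$ which are fixed by all semilinear automorphisms.

\vspace*{2mm}
Let $V$ be a strongly rational vertex operator algebra and $\sigma \in \Aut(\C)$. A $\sigma$-linear automorphism of $V$ is an additive bijection $t : V \to V$ which fixes the vacuum $\vac$ and the conformal vector $\omega$ and satisfies
\[  t(\lambda a) = \sigma(\lambda)\, t(a), \qquad t(a_n b) = t(a)_n t(b)  \]
for all $\lambda \in \C$, $a,b \in V$ and $n \in \Z$. The elements $\sigma$ for which such a map exists form a subgroup $\Gamma(V)$ of $\Aut(\C)$. The fixed field of $\Gamma(V)$ is the field of moduli of $V$.

We say that $V$ is defined over a subfield $F$ of $\C$ if $V = \C \otimes_F V_F$ for an $F$-subspace $V_F$ which contains $\vac$ and $\omega$ and is closed under all products. Then $\sigma \otimes 1$ is a $\sigma$-linear automorphism for each $\sigma \in \Aut(\C/F)$. Hence $F$ contains the field of moduli.

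The conjugate ${}^{\sigma}V$ is the set $V$ with the same addition and products and with the scalar multiplication $(\lambda,a) \mapsto \sigma^{-1}(\lambda)a$. A $\sigma$-linear automorphism of $V$ is the same as an isomorphism ${}^{\sigma}V \to V$. Modules can be conjugated in the same way, and conformal weights do not change because they are rational. It follows that ${}^{\sigma}V$ is strongly rational, and holomorphic if $V$ is. A finite group $G$ of automorphisms of $V$ also acts on ${}^{\sigma}V$, and $({}^{\sigma}V)^G = {}^{\sigma}(V^G)$. The conjugate of a $g$-twisted module is twisted by a generator of $\langle g \rangle$.

We consider $V_2$ as an algebra under the product $a_1b$. By a block of $V_2$ we mean a minimal non-zero two-sided ideal $I$ which has an identity element. We write $e_I$ for twice this element and define the central charge $c(I)$ by
\[  (e_I)_3 \, e_I = \frac{c(I)}{2} \, \vac \, . \]

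\begin{prp} \label{prp.blocks}
The algebra $V_2$ has only finitely many blocks. For $\gamma \in \Q$ the sum of the vectors $e_I$ with $c(I) = \gamma$ is fixed by every $\sigma$-linear automorphism of $V$.
\end{prp}
{\em Proof:}
Different blocks intersect trivially and hence annihilate each other. Their identity elements are therefore linearly independent. A $\sigma$-linear automorphism $t$ permutes the blocks, and we have $t(e_I) = e_{t(I)}$ and $c(t(I)) = \sigma(c(I))$. \eop

\section{Orbifolds}

In this section we recall the orbifold theory of finite groups. We show that conjugation permutes the orbifolds and that for certain groups the fixed-point subalgebra determines the original algebra.

\vspace*{2mm}
Let $V$ be a holomorphic vertex operator algebra and $G$ a finite group of automorphisms of $V$. We assume throughout this section that the irreducible $g$-twisted module $V(g)$ has positive conformal weight for all $g \neq 1$. The same then holds for ${}^{\sigma}V$.

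For $\alpha \in H^3(G,\C^*)$ let $Z(\Vect_G^{\alpha})$ be the Drinfeld centre of the category of $G$-graded vector spaces with associator $\alpha$. Each object is $G$-graded and its support is a union of conjugacy classes. The objects supported on the identity form a symmetric subcategory $\mathcal{E} \cong \Rep(G)$.

\begin{thm} \label{thm.double}
The vertex operator algebra $V^G$ is strongly rational and its module category is equivalent to $Z(\Vect_G^{\alpha})$ for a class $\alpha \in H^3(G,\C^*)$, the anomaly. Under this equivalence
\begin{enumerate}[i)]
\item $V$ corresponds to the algebra of functions on $G$ in $\mathcal{E}$,
\item the simple objects supported on the class of $g$ are the irreducible summands of $V(g)$.
\end{enumerate}
The anomaly of the diagonal action on a tensor product is the sum of the anomalies.
\end{thm}

The strong rationality follows from \cite{R}, Corollary 7.1 and \cite{Mc}, Corollary 4.23 (see also \cite{CM} and \cite{Mi}). For the remaining statements see \cite{K}, \cite{DRX} and \cite{DNR}.

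Extensions of $V^G$ and their isomorphisms correspond to commutative algebras in the module category and their isomorphisms \cite{HKL}. By an orbifold of $V$ with respect to $G$ we mean a holomorphic extension of $V^G$ which has no irreducible summand in common with $V$ except $V^G$. The classification of Lagrangian algebras in $Z(\Vect_G^{\alpha})$ gives (\cite{O}, \cite{DS} and \cite{EG}, Theorem 1)

\begin{thm} \label{thm.orb}
Orbifolds exist if and only if the anomaly vanishes. In this case there are $|H^2(G,\C^*)|$ of them up to isomorphism of extensions. Each of them is the direct sum of $V^G$ and of $V^G$-submodules of the modules $V(g)$ with $g \neq 1$.
\end{thm}

Suppose $G$ is generated by an element $g$ of order $k$ and the conformal weight of $V(g)$ lies in $(1/k)\Z$. Then an orbifold is constructed in \cite{EMS}. It is unique because $H^2(G,\C^*)$ is trivial.

\begin{prp} \label{prp.permute}
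Suppose the anomaly vanishes and let $Y^1, \ldots, Y^s$ be the orbifolds of $V$ with respect to $G$. If $V$ has a $\sigma$-linear automorphism which normalises $G$, then $\sigma \in \Gamma(Y^1 \otimes \ldots \otimes Y^s)$.
\end{prp}
{\em Proof:}
The conjugates ${}^{\sigma}Y^1, \ldots, {}^{\sigma}Y^s$ are the orbifolds of ${}^{\sigma}V$ with respect to $G$. By assumption there is an isomorphism ${}^{\sigma}V \to V$ which maps $G$ to $G$. Hence they are isomorphic to $Y^1, \ldots, Y^s$ in some order. \eop\\[-2mm]

The next result rests on the description of Lagrangian subcategories by abelian normal subgroups due to Naidu and Nikshych \cite{NN}. We include the short argument.

\begin{prp} \label{prp.extend}
Suppose $G$ has no non-trivial abelian normal subgroup. Then every $\sigma$-linear automorphism $t$ of $V^G$ extends to a $\sigma$-linear automorphism of $V$ which normalises $G$.
\end{prp}
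{\em Proof:}
By means of $t$ we consider ${}^{\sigma}V$ as a second extension of $V^G$. We apply Theorem \ref{thm.double} to ${}^{\sigma}V$. It shows that the summands of this extension generate a symmetric subcategory $\mathcal{E}'$ of $Z(\Vect_G^{\alpha})$ of dimension $|G|$. The union of the supports of the objects of $\mathcal{E}'$ is a normal subgroup $H$ of $G$.

Let $X$ and $X'$ be objects of $\mathcal{E}'$ with non-zero components $X_x$ and $X'_y$. The double braiding maps $X_x \otimes X'_y$ to a component whose first factor has degree $(xy)x(xy)^{-1}$. Since it is the identity, $x$ and $y$ commute. Hence $H$ is abelian and therefore trivial. It follows that $\mathcal{E}' \subset \mathcal{E}$, and comparing dimensions gives $\mathcal{E}' = \mathcal{E}$.

Thus ${}^{\sigma}V$ is a connected, separable, commutative algebra of dimension $|G|$ in $\Rep(G)$, i.e.\ the algebra of functions on $G$. So the two extensions are isomorphic, which means that $t$ extends to $V$. The automorphisms of $V$ which are trivial on $V^G$ are the automorphisms of the algebra of functions on $G$ in $\Rep(G)$. They form the group $G$. Hence the extension of $t$ normalises $G$. \eop

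\section{The lattice $D_n^+$}

In this section we determine the conjugates of certain group actions on the vertex operator algebra of $D_n^+$.

\vspace*{2mm}
Let $n \geq 16$ be a multiple of $8$ and $N = 2n$. We define $\Or_N$, $\SO_N$ and $\so_N$ with respect to the split quadratic form of dimension $N$ over $\Q$. The group $\Aut(\C)$ acts on their complex points entry by entry.

Let $U$ be the vertex operator algebra of the even unimodular lattice $D_n^+$. Its standard rational form has weight $1$ subspace $\so_N(\Q)$. Hence for each $\sigma$ there is a $\sigma$-linear automorphism $t_{\sigma}$ of $U$ which acts on $U_1 = \so_N(\C)$ as $\sigma$.

The roots of $D_n^+$ are those of $D_n$, and a change of a single sign does not preserve the lattice. So the orthogonal group of $D_n^+$ is the Weyl group $W(D_n)$, and that of the sum of $r$ copies is $W(D_n) \wr S_r$. By the theorem of Dong and Nagatomo \cite{DN} the group $\Aut(U)$ therefore consists of inner automorphisms, i.e.\ it is a central quotient of $\Spin_N(\C)$, and
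\[  \Aut(U^{\otimes r}) = \Aut(U) \wr S_r \, . \]

Now let $G$ be a non-abelian finite simple group and $\rho : G \to \SO_N(\C)$ a non-trivial homomorphism which lifts to $\Spin_N(\C)$. Then $G$ acts faithfully on $U$, and on $U_1$ it acts by $\Ad \rho$. An element $g \neq 1$ is conjugate in $\Aut(U)$ to $e^{2\pi i h_0}$ for some $h \in \Q \otimes D_n^+$ outside the lattice. Hence $U(g)$ has positive conformal weight. We define
\[  \Gamma(\rho) = \{ \, \sigma \in \Aut(\C) \, | \, \sigma \circ \rho \text{ is conjugate in } \SO_N(\C) \text{ to } \rho \circ \beta \text{ for some } \beta \in \Aut(G) \, \} \, . \]
For positive integers $m$ and $s$ the group $G$ acts diagonally on $U^{\otimes m}$, and $G^s$ acts on $U^{\otimes ms} = (U^{\otimes m})^{\otimes s}$.

\begin{prp} \label{prp.lattice}
Let $\sigma \in \Aut(\C)$.
\begin{enumerate}[i)]
\item If $\sigma \in \Gamma(\rho)$ then there are a $\sigma$-linear automorphism $t$ of $U$ and $\beta \in \Aut(G)$ such that $tgt^{-1} = \beta(g)$ for all $g \in G$.
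\item If $U^{\otimes ms}$ has a $\sigma$-linear automorphism which normalises $G^s$, then $\sigma \in \Gamma(\rho)$.
\end{enumerate}
\end{prp}
{\em Proof:}
Suppose $h \, \sigma(\rho(g)) \, h^{-1} = \rho(\beta(g))$ for all $g \in G$, where $h \in \SO_N(\C)$. Let $t$ be $t_{\sigma}$ followed by a lift of $h$ to $\Aut(U)$. The homomorphisms $g \mapsto tgt^{-1}$ and $g \mapsto \beta(g)$ from $G$ to $\Aut(U)$ induce the same action on $U_1$. Hence they differ by a homomorphism to the centre of $\Aut(U)$, which is trivial because $G$ is perfect. This proves i).

Let $t$ be as in ii) and write $\varphi(g) = tgt^{-1}$ for $g \in G^s$. The map $t$ is the product of $t_{\sigma}^{\otimes ms}$ and an element of $\Aut(U) \wr S_{ms}$. So it sends the first simple ideal of $(U^{\otimes ms})_1$ to some simple ideal by a map $X \mapsto h \, \sigma(X) \, h^{-1}$ with $h \in \SO_N(\C)$. The group $G^s$ acts on these two ideals by $\Ad \rho \circ p_1$ and $\Ad \rho \circ p_i$, where $p_1$ and $p_i$ are projections to factors. Hence
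\[  \Ad \big( h \, \sigma(\rho(p_1(g))) \, h^{-1} \big) = \Ad \rho(p_i(\varphi(g)))  \]
for all $g \in G^s$. Since $\Ad \rho$ is injective, $p_1$ and $p_i \circ \varphi$ have the same kernel. So $p_i \circ \varphi = \beta \circ p_1$ for some $\beta \in \Aut(G)$, and $h \, \sigma(\rho(g)) \, h^{-1} = \pm \rho(\beta(g))$ for all $g \in G$. The sign is a character of $G$ and hence trivial. \eop\\[-2mm]

Together with Proposition \ref{prp.extend} the case $m=s=1$ gives

\begin{cor} \label{cor.fixed}
The vertex operator algebra $U^G$ is strongly rational of central charge $n$ and $\Gamma(U^G) = \Gamma(\rho)$.
\end{cor}

\section{Construction of holomorphic vertex operator algebras}

In this section we replace $U^G$ by a holomorphic vertex operator algebra with the same stabiliser in $\Aut(\C)$.

\vspace*{2mm}
We use the following result of \cite{BDM}. Suppose a cycle of length $r$ permutes $r$ copies of a holomorphic vertex operator algebra of central charge $c$. Then the twisted module has conformal weight
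\[  \frac{c}{24} \Big( r - \frac{1}{r} \Big) \, . \]
We write $B = V^{\natural}_2$ for the Griess algebra. It is a simple algebra whose identity is half the conformal vector.

\begin{prp} \label{prp.marker}
For each odd prime $k$ there is a holomorphic vertex operator algebra $V^{(k)}$ of central charge $24k$ with $V^{(k)}_1 = 0$, $V^{(k)}_2 \cong B$ and $\Gamma(V^{(k)}) = \Aut(\C)$.
\end{prp}
{\em Proof:}
Let $\Z_k$ permute the factors of $(V^{\natural})^{\otimes k}$ cyclically. The non-trivial elements have twisted modules of conformal weight $k - 1/k \in (1/k)\Z$. Let $V^{(k)}$ be the cyclic orbifold of \cite{EMS}. Since $k - 1/k > 2$, it agrees with the fixed-point subalgebra in weights at most $2$. The latter has no vectors of weight $1$, and its weight $2$ subspace is the diagonal in $B^k$.

The rational form of $V^{\natural}$ gives for each $\sigma$ a $\sigma$-linear automorphism of $(V^{\natural})^{\otimes k}$ which commutes with $\Z_k$. The last statement now follows from Proposition \ref{prp.permute} with $s=1$. \eop

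\begin{thm} \label{thm.main}
Let $G$ be a non-abelian finite simple group, $N \geq 32$ a multiple of $16$ and $\rho : G \to \SO_N(\C)$ a non-trivial homomorphism which lifts to $\Spin_N(\C)$. Then there is a holomorphic vertex operator algebra $Y$ with $\Gamma(Y) = \Gamma(\rho)$.
\end{thm}
{\em Proof:}
Let $U$ be as in section $4$. We put $m = |G|$, $s = |H^2(G,\C^*)|$ and
\[  R = \big( (U^{\otimes m})^G \big)^{\otimes s} = (U^{\otimes ms})^{G^s} \, . \]
The algebra $R_2$ has finitely many blocks. So we can choose an odd prime $k$ such that $\gamma = 24km$ is not the central charge of any of them.

Let $T$ be the tensor product of $m$ copies of $V^{(k)}$ indexed by the elements of $G$, on which $G$ acts by left translation. Let $W = T^{\otimes m}$ and
\[  V = (U \otimes T)^{\otimes m} = U^{\otimes m} \otimes W  \]
with the diagonal action of $G$. The anomaly of $V$ is $m$ times that of $U \otimes T$. It vanishes because $m$ annihilates $H^3(G,\C^*)$. Let $Y^1, \ldots, Y^s$ be the orbifolds of $V$ with respect to $G$ and define
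\[  Y = Y^1 \otimes \ldots \otimes Y^s \, . \]
This is a holomorphic vertex operator algebra.

First let $\sigma \in \Gamma(\rho)$. Choose $t$ and $\beta$ as in Proposition \ref{prp.lattice} i). We apply the same $\sigma$-linear automorphism of $V^{(k)}$ to each factor of $T$ and then permute the factors by $\beta$. This gives a $\sigma$-linear automorphism $t'$ of $T$ with $t'gt'^{-1} = \beta(g)$. Hence $(t \otimes t')^{\otimes m}$ normalises $G$, and $\sigma \in \Gamma(Y)$ by Proposition \ref{prp.permute}.

For the converse we recover $R$ from $Y$. Let $g \in G$ have order $r > 1$. It permutes the $m^2$ factors of $W$ in $m^2/r$ cycles of length $r$. Hence $W(g)$ has conformal weight
\[  k m^2 \Big( 1 - \frac{1}{r^2} \Big) > 2 \, . \]
Since $V(g) = U(g)^{\otimes m} \otimes W(g)$, Theorem \ref{thm.orb} shows that $Y$ agrees with $(V^G)^{\otimes s}$ in weights at most $2$. We have $W_1 = 0$, and $G$ has $m$ orbits on the factors of $W$. Each orbit contributes a diagonal copy of $B$ to $W_2^G$. It follows that
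\[  Y_2 = R_2 \oplus B^{ms}  \]
as a direct sum of ideals. Each of the $ms$ copies of $B$ is a block of central charge $\gamma$. The sum $\omega'$ of the corresponding vectors $e_I$ is the conformal vector of $(W^G)^{\otimes s}$.

Multiplication by $\omega'/2$ is the projection of $Y_2$ onto $B^{ms}$. Hence every ideal of $Y_2$ is the sum of its intersections with $R_2$ and $B^{ms}$. So a block of $Y_2$ is either a block of $R_2$ or one of the copies of $B$. By the choice of $k$ the copies of $B$ are the only blocks of central charge $\gamma$. Proposition \ref{prp.blocks} now shows that $\omega'$ is fixed by every semilinear automorphism of $Y$.

The conformal vector of $W$ defines a grading operator on $V$ and on each $V(g)$. On $V$ it has non-negative eigenvalues and kernel $U^{\otimes m} \otimes \vac$. On $V(g)$ with $g \neq 1$ it has positive eigenvalues. Hence its kernel on $Y^i$ is $(U^{\otimes m})^G$, and
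\[  R = \{ \, v \in Y \, | \, \omega'_1 v = 0 \, \} \, . \]
The conformal vector of $R$ is $\omega - \omega'$.

Now let $\sigma \in \Gamma(Y)$. We have shown that a $\sigma$-linear automorphism of $Y$ restricts to one of $R = (U^{\otimes ms})^{G^s}$. The group $G^s$ has no non-trivial abelian normal subgroup. By Proposition \ref{prp.extend} the restriction extends to a $\sigma$-linear automorphism of $U^{\otimes ms}$ which normalises $G^s$. Proposition \ref{prp.lattice} ii) gives $\sigma \in \Gamma(\rho)$. \eop

\section{Fields of moduli}

In this section we compute $\Gamma(\rho)$ in two cases. We use the standard fact that two homomorphisms from a finite group to $\Or_N(\C)$ with the same character are conjugate in $\Or_N(\C)$. A homomorphism from a perfect group to $\Or_N(\C)$ has its image in $\SO_N(\C)$.

\subsection*{Abelian fields}

\begin{thm} \label{thm.abelian}
Every real abelian number field $K$ is the field of moduli of a holomorphic vertex operator algebra.
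\end{thm}
{\em Proof:}
Choose $l \geq 3$ such that $K$ lies in the $l$-th cyclotomic field. Then $K$ is the fixed field of a subgroup $S$ of $(\Z/l\Z)^*$ which contains $-1$. Choose a prime $p \equiv 1 \bmod 2l$ and a character $\psi$ of $\F_p^*/\{\pm 1\}$ of order $l$.

For $a \in (\Z/l\Z)^*$ let $\chi_a$ be the principal series character of $G = \PSL_2(\F_p)$ induced from $\psi^a$. It is irreducible, orthogonal and of even degree $p+1$. We have $\chi_a = \chi_b$ if and only if $a = \pm b$. Each $\chi_a$ is invariant under $\Aut(G) = \PGL_2(\F_p)$. If $\sigma$ raises the $l$-th roots of unity to the power $b$ then $\sigma \circ \chi_a = \chi_{ab}$. Hence
\[  \chi = \sum_{a \in S/\{\pm 1\}} \chi_a  \]
is invariant under $\Aut(G)$, and it is fixed by $\sigma$ if and only if $\sigma$ is trivial on $K$.

Let $\rho_0 : G \to \SO_d(\C)$ have character $\chi$ and let $\rho$ be the orthogonal sum of $16$ copies of $\rho_0$. The diagonal embedding $\SO_d(\C) \to \SO_{16d}(\C)$ is trivial on fundamental groups, so $\rho$ lifts to the spin group. If $\sigma \in \Gamma(\rho)$ then $\sigma$ fixes $\chi$. Conversely, if $\sigma$ fixes $\chi$ then $\sigma \circ \rho_0$ is conjugate to $\rho_0$ by some $h \in \Or_d(\C)$, and the sum of $16$ copies of $h$ has determinant $1$. So $\Gamma(\rho) = \Aut(\C/K)$, and the statement follows from Theorem \ref{thm.main}. \eop

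\subsection*{A non-abelian field}

Let $G = J_1$ be the smallest Janko group, of order $2^3 \cdot 3 \cdot 5 \cdot 7 \cdot 11 \cdot 19$, and let $K = \Q(\sqrt{5})$. We need the following facts from \cite{A}, \cite{F} and \cite{JLPW}.
\begin{enumerate}[i)]
\item The Schur multiplier and the outer automorphism group of $G$ are trivial.
\item All irreducible characters of $G$ are orthogonal and have Schur index $1$.
\item There is a rational irreducible character $\chi'$ of degree $76$, and there is an irreducible character $\chi$ of degree $56$ with character field $K$.
\item Modulo one of the two primes of $K$ above $11$ the character $\chi$ remains irreducible. Modulo the other it has two constituents, of degrees $7$ and $49$.
\end{enumerate}

Let $E$ be a $KG$-module with character $\chi$. It carries a non-degenerate, invariant, symmetric bilinear form which is unique up to a scalar. Since $56$ is even, the determinant $\delta$ of this form is well defined in $K^*/K^{*2}$. Up to conjugation its value is $(31+5\sqrt{5})/2$ \cite{NP}. We only need the following consequence, which we derive from iv).

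\begin{prp} \label{prp.delta}
The field $K(\sqrt{\delta})$ has degree $4$ over $\Q$ and is not normal.
\end{prp}
{\em Proof:}
We complete at one of the primes above $11$, so that $E$ becomes a vector space over $\Q_{11}$. Let $\Lambda$ be maximal among the $G$-invariant lattices on which the form is integral, and let $\Lambda'$ be its dual. Then $11\Lambda' \subset \Lambda$. For if $\Lambda'/\Lambda$ had exponent $11^j$ with $j \geq 2$, then $\Lambda + 11^{j-1}\Lambda'$ would be a larger integral lattice. The valuation of $\delta$ has the parity of $d = \dim_{\F_{11}} (\Lambda'/\Lambda)$, and $\Lambda'/\Lambda$ is a quotient of the reduction of $\Lambda'$.

If the reduction is irreducible then $d$ is $0$ or $56$, and the valuation is even.

At the other prime $d$ is $0$, $7$, $49$ or $56$. Suppose it is $0$ or $56$. After rescaling the form, $\Lambda$ is unimodular. A simple submodule of $\Lambda/11\Lambda$ and its orthogonal complement are then simple modules of different dimensions, so $\Lambda/11\Lambda$ is their direct sum. Lift bases of the two summands to a basis of $\Lambda$. The matrices $M(g)$ of the elements of $G$ are block diagonal modulo $11$. For indices $i$ and $j$ in different blocks the left hand side of Schur's relation
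\[  \sum_{g \in G} M(g)_{ij} \, M(g^{-1})_{ji} = \frac{|G|}{56} = 3 \cdot 5 \cdot 11 \cdot 19  \]
is divisible by $11^2$. This is a contradiction. Hence the valuation is odd.

In particular $\delta$ is not a square in $K$. Let $\bar{\delta}$ be its conjugate. Then $\delta \bar{\delta}$ has odd valuation at both primes above $11$ and is not a square in $K$ either. So $K(\sqrt{\delta}) \neq K(\sqrt{\bar{\delta}})$, which proves the statement. \eop\\[-2mm]

Let $\rho : G \to \SO_{208}(\C)$ be a homomorphism with character $\chi + 2\chi'$. We have $208 = 16 \cdot 13$, and $\rho$ lifts to the spin group by i).

\begin{prp} \label{prp.pfaffian}
We have $\Gamma(\rho) = \Aut(\C/K(\sqrt{\delta}))$.
\end{prp}
{\em Proof:}
Let $\rho_{\chi}$ and $\rho_{\chi'}$ be the two irreducible constituents of $\rho$. We call an element of the group algebra skew if it changes sign under the linear map $g \mapsto g^{-1}$. In an orthogonal representation this map corresponds to taking adjoints. The group algebra $\C G$ maps onto $\End(\C^{56}) \times \End(\C^{76})$, so its skew elements map onto $\so_{56}(\C) \times \so_{76}(\C)$. This space contains invertible elements. By Zariski density there is a skew element $x \in \Q G$ for which $\rho(x)$ is invertible.

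Let $A$ be the Gram matrix of $E$. Then $A \rho_{\chi}(x)$ is a skew-symmetric matrix over $K$, so its determinant is a square. Hence $\det \rho_{\chi}(x)$ represents $\delta$. Since $\det \rho_{\chi'}(x)$ is rational, so does
\[  \det \rho(x) = \det \rho_{\chi}(x) \, \big( \det \rho_{\chi'}(x) \big)^2 \, . \]

Let $J$ be the Gram matrix of the split form of dimension $208$. It is rational and we may assume $\det J = 1$. For $X \in \so_{208}(\C)$ let $\Pf(X)$ be the Pfaffian of the skew-symmetric matrix $JX$. This is a polynomial with rational coefficients which satisfies
\[  \Pf(X)^2 = \det X, \qquad \Pf(hXh^{-1}) = \det(h) \Pf(X)  \]
for $h \in \Or_{208}(\C)$. Put $P = \Pf(\rho(x))$. Then $P \neq 0$ and $K(P) = K(\sqrt{\delta})$.

All automorphisms of $G$ are inner. So $\sigma \in \Gamma(\rho)$ if and only if $\sigma \circ \rho$ is conjugate to $\rho$ in $\SO_{208}(\C)$. The two homomorphisms are conjugate by some $h \in \Or_{208}(\C)$ if and only if $\sigma$ fixes their character, i.e.\ is trivial on $K$. Since $x$ has rational coefficients, any such $h$ satisfies
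\[  \sigma(P) = \Pf \big( (\sigma \circ \rho)(x) \big) = \det(h) \, P \, . \]
Hence $\sigma \in \Gamma(\rho)$ if and only if $\sigma$ is trivial on $K(P)$. \eop

\begin{thm} \label{thm.janko}
There is a holomorphic vertex operator algebra whose field of moduli is the non-normal quartic field $K(\sqrt{\delta})$. It is not defined over the maximal abelian extension of $\Q$, and in particular not over any cyclotomic field.
\end{thm}
{\em Proof:}
The first statement follows from Theorem \ref{thm.main} and Propositions \ref{prp.delta} and \ref{prp.pfaffian}. Every field of definition contains the field of moduli, and every subfield of an abelian extension of $\Q$ is normal. \eop\\[-2mm]

This vertex operator algebra has exactly four conjugates up to isomorphism. They have the same character and the same module category, and none of them has a rational or an integral form.

If we do not insist on holomorphic examples, the central charge can be kept small. By Corollary \ref{cor.fixed} the fixed-point subalgebra of $J_1$ in the vertex operator algebra of $D_{104}^+$ has the same field of moduli. It is strongly rational of central charge $104$.

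\end{document}
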